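\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{esssup}

\title[Two-sided moment estimates for multiple Poisson integrals]{Two-sided moment estimates for multiple Poisson--Wiener integrals and Poisson $U$-statistics}
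\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L_p$ norm, $p\ge 2$, of a multiple Wiener--It\^o integral of any order $d$ with respect to a Poisson process, up to constants depending only on $d$. The kernel is only assumed to be square integrable. The result answers a question of Adamczak and Kutek and contains their moment inequality. For double integrals we also give a closed formula in terms of operator norms between Lebesgue spaces.

We extend the estimates to Poisson $U$-statistics, prove a Bennett type inequality in every order, and obtain matching upper and lower tail bounds for subgraph counts in random geometric graphs in the thermodynamic and dense regimes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and informal description of main results}

Every square integrable functional of a Poisson process is an orthogonal sum of multiple Wiener--It\^o integrals \cite{LP}. For Poisson $U$-statistics, which include many basic quantities of stochastic geometry, the sum is finite \cite{RS}. It is therefore natural to ask how large such an integral is in $L_p$. In the Gaussian case Lata{\l}a \cite{L06} showed that the answer, up to constants depending only on the order $d$, is $\sum_\JJ p^{|\JJ|/2}\|g\|_\JJ$. Here $g$ is the kernel, $\JJ$ runs over the partitions of $\{1,\ldots,d\}$, and $\|\cdot\|_\JJ$ are injective tensor norms.

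Let $\eta_t$ be a Poisson process of intensity $t\lambda$, increasing in $t$, and let $I^{(d)}_t(g)$ be the corresponding integral of a symmetric kernel $g$. Write $\PP_k$ for the set of partitions of $\{k+1,\ldots,d\}$. Adamczak and Kutek \cite[Theorem 2.3]{AK} proved that for $p\ge2$,
\begin{equation}\label{eq:AK}
\Big\|\sup_{t\le T}|I^{(d)}_t(g)|\Big\|_p\le C_d\sum_{k=0}^d\sum_{\JJ\in\PP_k}p^{k+|\JJ|/2}\,T^{(d-k)/2}\esssup_{x_1,\ldots,x_k}\|g(x_1,\ldots,x_k,\cdot)\|_\JJ .
\end{equation}
This inequality cannot be reversed. Its right-hand side is infinite for unbounded kernels, and it is of order $p^d$ for a product of $d$ independent centered Poisson variables, whose norm is of order $(p/\log p)^d$. The problem of finding a two-sided estimate is posed in \cite[Remark 2.5]{AK}.

Our main result, Theorem \ref{thm:main}, gives such an estimate for all $d$ and all square integrable $g$. Up to constants depending only on $d$, the left-hand side of \eqref{eq:AK} equals
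\begin{equation}\label{eq:intro}
\sum_{k=0}^d\sum_{\JJ\in\PP_k}p^{|\JJ|/2}\,T^{(d-k)/2}\bigg\|\sup_{S\subseteq\eta_T,\ |S|\le p\vee k}\Big\|\sum_{(x_1,\ldots,x_k)\in S^k_{\neq}}g(x_1,\ldots,x_k,\cdot)\Big\|_\JJ\bigg\|_p ,
\end{equation}
where $S^k_{\neq}$ is the set of $k$-tuples of distinct points of $S$. Thus, as far as the $p$-th moment is concerned, each argument of $g$ is either integrated against Gaussian noise or summed over the $p$ most favourable points of the process. Bounding the inner sum term by term gives back \eqref{eq:AK}. The theorem also shows that the random suprema in \eqref{eq:intro} may be replaced by deterministic integrals with respect to powers of $\lambda$.

For $d=2$ we go further and express the moments through operator norms of $g$ and of the powers $|g|^r$ (Theorem \ref{thm:double}). For general $d$ we show that the $k$-th term of \eqref{eq:AK} can be divided by the $k$-th power of a logarithm, without any new parameters (Theorem \ref{thm:Bennett}). For $d=1$ this is the passage from Bernstein's inequality to Bennett's.

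The proof of \eqref{eq:intro} goes as follows. After we attach random phases to the points, the integral becomes a complex polynomial $F$, and $\E|F|^{2m}$ is the sum of the squared coefficients of $F^m$. Monomials involving many points are controlled by a chaos with one more Gaussian argument. For monomials involving a small set $S$ of points, an algebraic identity expresses the mixed derivative $\partial_SF^m$ through the derivatives $\partial_SF^l$ with $l\le|S|$. This lets us replace the sum over $S$ by a maximum. The same identity yields the lower bound.

\subsection*{Connections with previous results}

Moments of sums of independent symmetric variables were determined by Lata{\l}a \cite{L97}, and this settles the case $d=1$. The splitting into a Gaussian part and the $p$ largest terms is familiar from Rademacher sums \cite{MS,H}. For canonical $U$-statistics, the Rosenthal type inequalities of Gin\'e, Lata{\l}a and Zinn \cite{GLZ} are two-sided with constants depending on $p$. Upper bounds of the form \eqref{eq:AK} were developed in \cite{GLZ,HRB,A,AK}, and Dai and Wang \cite{DW} recently proved related upper bounds for polynomials in sparse variables.

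Two-sided estimates with constants independent of $p$ are known for chaoses in symmetric variables with log-convex tails \cite{KL}, and with log-concave tails when $d\le3$ \cite{AL}. Meller \cite{M} has recently extended the latter result to all orders and to all symmetric variables satisfying $\|X\|_{2p}\le K\|X\|_p$, with constants depending on $d$ and $K$. These theorems do not cover Poisson integrals. Poisson tails are not log-convex, and the compensated count of a cell of small measure $\varepsilon$ has $\|X\|_4/\|X\|_2$ of order $\varepsilon^{-1/4}$, so $K$ blows up under discretization.

For Poisson $U$-statistics, concentration inequalities were proved in \cite{BR,ST,BG}. Bonnet and Gusakova \cite{BG} obtained the optimal order $u^{1/d}\log u$ of the tail exponent as $u\to\infty$, under bounds on all the integrals in the diagram formula for moments. Theorem \ref{thm:Bennett} gives this order whenever the right-hand side of \eqref{eq:AK} is finite, and it is never worse than \eqref{eq:AK}.

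Our proofs use the two theorems of Lata{\l}a and the Carbery--Wright inequality \cite{CW}. Moment comparison for polynomials on the torus is classical, see \cite{B}. The idea of pruning a configuration to a core and then counting cores is borrowed from the work of Harel, Mousset and Samotij \cite{HMS} on upper tails of polynomials with nonnegative coefficients.

\subsection*{Organization of the article}
Section \ref{sec:results} contains the notation and the main results, and Section \ref{sec:appl} an application. They are proved in Sections \ref{sec:proofs} and \ref{sec:proofs-appl}. The Appendix states the inequalities we quote and carries out the reduction to finite spaces.

\section{Main results}\label{sec:results}

\subsection{Notation and setting}

We work in the setting of \cite{AK}. Let $(\XX,\mathcal X,\lambda)$ be a $\sigma$-finite measure space with $\mathcal X$ countably generated. Take a proper Poisson process on $\XX\times[0,\infty)$ whose intensity is the product of $\lambda$ and Lebesgue measure, and let $\eta_t$ be the projection to $\XX$ of its part in $\XX\times[0,t]$. Put $[d]=\{1,\ldots,d\}$. For $g\in L_1\cap L_2(\XX^d)$,
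\begin{equation}\label{eq:def}
I_t^{(d)}(g)=\sum_{J\subseteq[d]}(-t)^{d-|J|}\iint g(x)\,d\eta_t^{(|J|)}(x_J)\,d\lambda^{\otimes(d-|J|)}(x_{J^c}),
\end{equation}
where integration against the factorial measure $\eta_t^{(j)}$ is summation over $j$-tuples of points with distinct indices. Such sums are denoted by $\sum^{\neq}$. The integral extends continuously to $L_2(\XX^d)$ and depends only on the symmetrization of $g$. We write $L_q^s$ for the symmetric functions in $L_q$. The process $(I^{(d)}_t(g))_{t\ge0}$ is a martingale, and we take its c\`adl\`ag version. We will often use the Mecke formula $\E\int f\,d\eta_t^{(j)}=t^j\int f\,d\lambda^{\otimes j}$. See \cite{LP,AK} for these facts.

The letters $C,c$ denote positive constants which depend only on their subscripts and may change from line to line. We write $a\asymp_d b$ if $c_da\le b\le C_da$, allowing both sides to be infinite. Also, $(n)_k=n(n-1)\cdots(n-k+1)$.

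Recall that $\PP_k$ is the set of partitions of $\{k+1,\ldots,d\}$. For $\JJ\in\PP_k$ and a square integrable function $h$ of $x_{k+1},\ldots,x_d$, let
\[
\|h\|_\JJ=\sup\Big\{\int h(x)\prod_{J\in\JJ}\varphi_J(x_J)\,d\lambda^{\otimes(d-k)}(x)\colon\ \|\varphi_J\|_{L_2(\XX^J)}\le1\Big\}.
\]
For $k=d$ the only partition is empty, $h$ is a number and $\|h\|_\emptyset=|h|$.

\subsection{Moment and exponential inequalities}

Fix $g\in L_2^s(\XX^d)$, $0\le k\le d$ and $\JJ\in\PP_k$. For a \emph{configuration} $\xx=(x_1,\ldots,x_n)\in\XX^n$ put
\[
\Sigma_k(\xx)=\sum^{\neq}_{i_1,\ldots,i_k\le n}g(x_{i_1},\ldots,x_{i_k},\cdot),\qquad V_\JJ(\xx)=\|\Sigma_k(\xx)\|_\JJ .
\]
These are defined for almost every $\xx$. We have $\Sigma_0(\xx)=g$, and $\Sigma_k(\xx)=0$ if $n<k$.

\begin{defi}
Let $\eta_T=\sum_i\delta_{X_i}$, and write $X_S=(X_i)_{i\in S}$ for a finite set $S$ of indices. For $s>0$ let
\[
M_{\JJ,s}=\sup\{V_\JJ(X_S)\colon |S|\le s\vee k\}.
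\]
Given $p\ge2$, call $\xx\in\XX^n$ a \emph{core} if $V_\JJ(\xx')<(1-1/p)V_\JJ(\xx)$ for every $\xx'$ obtained from $\xx$ by deleting one point. Let
\[
D_{\JJ,p}=\Big(\sum_{k\le n\le k\vee(p/2)}\frac{T^n}{n!}\int_{\XX^n}V_\JJ(\xx)^p\,\one_{\{\xx\text{ is a core}\}}\,d\lambda^{\otimes n}(\xx)\Big)^{1/p}.
\]
Finally, set
\[
\MM_p(g,T)=\sum_{k=0}^d\sum_{\JJ\in\PP_k}p^{\frac{|\JJ|}2}T^{\frac{d-k}2}\|M_{\JJ,p}\|_p,\qquad
\DD_p(g,T)=\sum_{k=0}^d\sum_{\JJ\in\PP_k}p^{\frac{|\JJ|}2}T^{\frac{d-k}2}D_{\JJ,p}.
\]
\end{defi}

For $k=0$ the only core is the empty configuration, and $M_{\JJ,p}=D_{\JJ,p}=\|g\|_\JJ$. So the terms with $k=0$ are exactly those of the Gaussian formula.

\begin{theorem}\label{thm:main}
For all $g\in L_2^s(\XX^d)$, $T>0$ and $p\ge2$,
\[
\Big\|\sup_{t\le T}|I_t^{(d)}(g)|\Big\|_p\asymp\|I_T^{(d)}(g)\|_p\asymp_d\MM_p(g,T)\asymp_d\DD_p(g,T).
\]
\end{theorem}

\begin{remark}\label{re:compare}
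For $\JJ\in\PP_k$ let $B_\JJ=\esssup_{x\in\XX^k}\|g(x,\cdot)\|_\JJ$. The triangle inequality gives
\begin{equation}\label{eq:trivial}
M_{\JJ,s}\le(s\vee k)^kB_\JJ\quad\text{almost surely}.
\end{equation}
Hence Theorem \ref{thm:main} contains \eqref{eq:AK}, and with it the tail bound of \cite[Theorem 2.3]{AK}. More generally, if $g\ne0$ and $\MM_q=\MM_q(g,T)$ is finite for $q=2p$, then the Markov and Paley--Zygmund inequalities give
\[
\p\Big(\sup_{t\le T}|I^{(d)}_t(g)|\ge C_d\MM_p\Big)\le e^{-p},\qquad
\p\big(|I^{(d)}_T(g)|\ge c_d\MM_p\big)\ge\Big(\frac{c_d\MM_p}{\MM_{2p}}\Big)^{2p}.
\]
\end{remark}

The next theorem improves \eqref{eq:AK} using only the norms which appear there.

\begin{theorem}\label{thm:Bennett}
Let $g\in L_2^s(\XX^d)$ be nonzero, with all $B_\JJ$ finite. For $T>0$ and $p\ge2$ let
\[
b_k=\sum_{\JJ\in\PP_k}p^{k+|\JJ|/2}\,T^{(d-k)/2}B_\JJ,\qquad
\ell_k=\log\Big(e+\frac{b_k}{b_0+\cdots+b_{k-1}}\Big).
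\]
Then
\[
\Big\|\sup_{t\le T}|I_t^{(d)}(g)|\Big\|_p\le C_d\Big(b_0+\sum_{k=1}^d\frac{b_k}{\ell_k^k}\Big).
\]
In particular, the supremum exceeds $e$ times the right-hand side with probability at most $e^{-p}$.
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:AK} is $C_d(b_0+\cdots+b_d)$. None of the exponents of the $\ell_k$ can be increased. Indeed, take $T=1$ and disjoint sets $A_1,\ldots,A_d$, the first $k$ of measure $1$ and the others of measure tending to infinity. Let $g$ be the symmetrization of $\bigotimes_j\lambda(A_j)^{-1/2}\one_{A_j}$. The integral is a product of independent normalized Poisson variables. In the limit $b_j\asymp_d p^{(d+j)/2}$ for $j\le k$ and $b_j=0$ for $j>k$, and both sides of the inequality are of order $p^{(d+k)/2}/\log^kp$.
\end{remark}

For $g\in L_1^s(\XX^d)$ let $U_T(g)=\int g\,d\eta_T^{(d)}$ be the Poisson $U$-statistic, and let $g_n$ be obtained from $g$ by integrating out $d-n$ arguments. If $U_T(g)$ is square integrable, then by \cite{RS} we have $g_n\in L_2^s(\XX^n)$ and
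\begin{equation}\label{eq:chaos}
U_T(g)-\E U_T(g)=\sum_{n=1}^d\binom dnT^{d-n}I_T^{(n)}(g_n).
\end{equation}

\begin{cor}\label{cor:U}
If $g\in L_1^s(\XX^d)$ and $\E U_T(g)^2<\infty$, then for all $p\ge2$,
\[
\|U_T(g)-\E U_T(g)\|_p\asymp_d\sum_{n=1}^dT^{d-n}\MM_p(g_n,T)\asymp_d\sum_{n=1}^dT^{d-n}\DD_p(g_n,T).
\]
\end{cor}

\subsection{Double integrals}

Fix $T>0$ and $p\ge2$, and put $\mu=T\lambda/p$. For $a,b\in[1,\infty)$ with conjugate exponents $a',b'$, and for $h$ square integrable or nonnegative, let
\[
\|h\|_{a,b}=\sup\Big\{\iint h(x,y)\varphi(x)\psi(y)\,d\mu(x)d\mu(y)\colon\ \|\varphi\|_{L_{a'}(\mu)}\le1,\ \|\psi\|_{L_{b'}(\mu)}\le1\Big\}.
\]
The test functions are bounded, vanish outside a set of finite measure, and are taken nonnegative if $h\ge 0$. Thus $\|h\|_{a,b}$ is the norm of the operator $L_{a'}(\mu)\to L_b(\mu)$ with kernel $h$.

\begin{theorem}\label{thm:double}
For all $g\in L_2^s(\XX^2)$, $T>0$ and $p\ge2$, with universal constants,
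\begin{equation}\label{eq:double}
\|I^{(2)}_T(g)\|_p\asymp\sup_{2\le a,b\le p}\frac{p^2}{ab}\|g\|_{a,b}
+\sup_{\substack{r\ge2,\ a,b\ge1\\ rab\le p}}\frac pr\Big(\frac p{ab}\big\||g|^r\big\|_{a,b}\Big)^{1/r}.
\end{equation}
\end{theorem}

\begin{remark}
The two Gaussian terms $pT\|g\|_{\{1\}\{2\}}$ and $\sqrt p\,T\|g\|_2$ correspond to $a=b=2$ in the first supremum and to $r=2$, $a=b=1$ in the second. For $d\ge3$ we do not have a formula of this kind, with a number of integrations independent of $p$. The deterministic quantity $\DD_p$ involves integrals over configurations of up to $d\vee(p/2)$ points.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection*{Subgraph counts in random geometric graphs}

Let $\lambda$ be Lebesgue measure on $\XX=[0,1]^N$ and let $0<r\le1$. Join two points of $\eta_t$ if their distance is at most $r$. Let $S_t$ be the number of copies in this graph of a fixed connected graph on $d\ge2$ vertices. Put
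\[
\theta=tr^N,\qquad v=t\theta^{2d-2},\qquad
\Psi(u)=\min\Big(\frac{u^2}v,\ u^{1/d}\log\Big(e+\frac{u^{1/d}}\theta\Big)\Big).
\]

\begin{prop}\label{prop:subgraph}
Assume that $\theta\ge1$. Then $\Var S_t\asymp_{d,N}v$, and for all $p\ge2$ and $u>0$,
\begin{gather}
\|S_t-\E S_t\|_p\asymp_{d,N}\sqrt{pv}+\Big(\frac p{\log(e+p/\theta)}\Big)^d,\label{eq:sub-mom}\\
c_{d,N}\,e^{-C_{d,N}\Psi(u)}\le\p(|S_t-\E S_t|\ge u)\le2e^{-c_{d,N}\Psi(u)}.\label{eq:sub-tail}
\end{gather}
\end{prop}

In this range the bound of \cite[Section 3.1]{AK} has exponent $\min(u^2/v,u^{1/d})$. The bound of \cite{BG} has a logarithm, but multiplied by a positive power of $r$. As discussed in \cite{AK}, neither implies the other when $r\to0$. Proposition \ref{prop:subgraph} gives the right order of the exponent, uniformly in $t$, $r$ and $u$. For the number of edges and $u$ proportional to the mean, sharper asymptotic results are due to Chatterjee and Harel \cite{CH}.

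\section{Proofs of main results}\label{sec:proofs}

\subsection{Preliminaries}

By Doob's inequality $\|\sup_{t\le T}|I^{(d)}_t(g)|\|_p\le2\|I_T^{(d)}(g)\|_p$, so it is enough to consider a fixed time. Replacing $\lambda$ by $T\lambda$ multiplies $\|\cdot\|_\JJ$, $\JJ\in\PP_k$, by $T^{(d-k)/2}$. We therefore take $T=1$ and drop it from the notation.

We will use two properties of the integral. For integrable kernels they follow from \eqref{eq:def} and the Mecke formula, and they extend to $L_2$ by continuity.
\begin{itemize}
\item[(a)] The conditional expectation of $I^{(k)}(f)$, given the restriction of the process to a set $B$, is $I^{(k)}(f\one_{B^k})$.
\item[(b)] Suppose that the points carry i.i.d.\ marks with law $\nu$, and that $f$ is a kernel on the marked space. Then $\E(I^{(k)}(f)\,|\,\eta)=I^{(k)}(\int f\,d\nu^{\otimes k})$.
\end{itemize}
Let $\phi$ be a function of the mark with values in $[0,1]$. Add a second mark $u$, uniform on $[0,1]$, apply (a) with $B=\{u\le\phi\}$, and integrate out $u$ by (b). For kernels $f_n\in L_2(\XX^n)$ this gives
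\begin{equation}\label{eq:thinning}
\Big\|\sum_{n=1}^dI^{(n)}(f_n\otimes\phi^{\otimes n})\Big\|_p\le\Big\|\sum_{n=1}^dI^{(n)}(f_n)\Big\|_p .
\end{equation}

\begin{lemma}\label{le:pruning}
For $a\ge1$ and $s>0$ we have $M_{\JJ,as}\le C_da^dM_{\JJ,s}$. Moreover $\MM_p(g)\le C_d\DD_p(g)$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $n=\lfloor s\vee k\rfloor$. If $\xx$ has $n'>n$ points, then $\Sigma_k(\xx)$ is $(n')_k/(n)_k$ times the average of $\Sigma_k$ over its $n$-point subconfigurations. For $n'\le(as)\vee k\le2an$ this ratio is at most $(2ak)^k$, which proves the first claim.

Now let $|S|\le k\vee(p/2)$ and $V_\JJ(X_S)>0$. As long as the configuration is not a core, delete a point so that $V_\JJ$ keeps at least the fraction $1-1/p$ of its value. The value stays positive, so at least $k$ points remain and there are at most $p/2$ deletions. We end at a core of value at least $(1-1/p)^{p/2}V_\JJ(X_S)\ge V_\JJ(X_S)/2$. Hence
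\[
M_{\JJ,p/2}^p\le2^p\sum_{k\le|S|\le k\vee(p/2)}V_\JJ(X_S)^p\,\one_{\{X_S\text{ is a core}\}}.
\]
By the Mecke formula the last sum has expectation $D_{\JJ,p}^p$. It remains to use the first claim with $a=2$.
\end{proof}

To prove Theorem \ref{thm:main} it now suffices to show that
\begin{equation}\label{eq:goal}
c_d\DD_p(g)\le\|I^{(d)}(g)\|_p\le C_d\MM_p(g).
\end{equation}
By Lemma \ref{le:finite}, in the proofs of \eqref{eq:goal} and of Theorems \ref{thm:Bennett} and \ref{thm:double} we may assume that \emph{$\XX$ is a finite set} with weights $0<\lambda(x)<\infty$. We do so from now on. All the moments below are then finite.

Give each point $X_i$ of $\eta$ an independent mark $(c_i,z_i)$, uniform on $[d]\times\{z\in\mathbb C\colon|z|=1\}$. We call $c_i$ the colour of $X_i$, and put $E_j=\{i\colon c_i=j\}$ and $\varepsilon_i=\operatorname{sgn}\operatorname{Re}z_i$. The colour classes are independent Poisson processes of intensity $\lambda/d$.

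\begin{lemma}\label{le:marks}
Let $1\le k\le d$ and let $h\colon\XX^k\to\R$ be symmetric. The $L_p$ norms of
\[
\sum_{i_1\in E_1,\ldots,i_k\in E_k}z_{i_1}\cdots z_{i_k}h(X_{i_1},\ldots,X_{i_k})\quad\text{and}\quad
\sum^{\neq}_{i_1,\ldots,i_k}z_{i_1}\cdots z_{i_k}h(X_{i_1},\ldots,X_{i_k})
\]
are both $\asymp_d\|I^{(k)}(h)\|_p$. The same holds with $\varepsilon_i$ in place of $z_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, each sum equals $I^{(k)}(h\otimes\phi_1\otimes\cdots\otimes\phi_k)$ for certain mean zero functions $\phi_j$ of the mark with $|\phi_j|\le1$. This expression is a symmetric multilinear function of $\phi_1,\ldots,\phi_k$. For the upper bound, split each $\phi_j$ into four functions with values in $[0,1]$, polarize, and use \eqref{eq:thinning}. For the lower bound, apply (a) with $B=\{\operatorname{Re}z>0\}$ and then (b). The result is $I^{(k)}(h)\prod_j\int_B\phi_j\,d\nu$, and each factor of the product is at least $1/(\pi d)$.
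\end{proof}

The variable $\sum_i\varepsilon_if(X_i)$ is a sum of $n$ i.i.d.\ copies of the analogous variable $\xi_n$ for the intensity $\lambda/n$. As $n\to\infty$, $n\E|\xi_n|^q\to\int|f|^qd\lambda$ uniformly for $q$ in bounded subsets of $[2,\infty)$. So Theorem \ref{thm:iid} and Lemma \ref{le:marks} give the known formula
\begin{equation}\label{eq:single}
\|I^{(1)}(f)\|_s\asymp\sup_{2\le q\le s}\frac sq\,s^{-1/q}\|f\|_{L_q(\lambda)},\qquad s\ge2.
\end{equation}

Next we interpolate between Gaussian and Poisson integrals. Let $G_j(x)$, for $j\in[d]$ and $x\in\XX$, be independent centered Gaussian variables of variance $\lambda(x)$, independent of the marked process. For complex $f$ put $G_j(f)=\sum_xf(x)G_j(x)$ and $Z_j(f)=\sum_{i\in E_j}z_if(X_i)$. For a function $h$ of $x_{k+1},\ldots,x_d$ put $\Gamma(h)=\sum_xh(x)\prod_{j>k}G_j(x_j)$. Define
\[
F_k=\sum_{i_1\in E_1,\ldots,i_k\in E_k}z_{i_1}\cdots z_{i_k}\,\Gamma\big(g(X_{i_1},\ldots,X_{i_k},\cdot)\big),\qquad 0\le k\le d.
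\]
Thus $F_0=\Gamma(g)$, while $\|F_d\|_p\asymp_d\|I^{(d)}(g)\|_p$ by Lemma \ref{le:marks}.

For $j\le k$ we can write $F_k=Z_j(y_j)$, where the random function $y_j\colon\XX\to\mathbb C$ is independent of $G_j$ and of the marked points of colour $j$. Since $g$ is symmetric, $G_j(y_j)$ has the law of $F_{k-1}$. In particular,
\begin{equation}\label{eq:yj}
\|F_{k-1}\|_p\asymp\sqrt p\,\big\|\|y_j\|_{L_2(\lambda)}\big\|_p .
\end{equation}
Expanding $Z_j(f)^m$ into monomials in the $z_i$, which are orthonormal, and using the Mecke formula, we get
\begin{equation}\label{eq:even}
\E|Z_j(f)|^{2m}=\sum_{s=1}^m\frac{1}{d^ss!}\sum_{\substack{\alpha_1,\ldots,\alpha_s\ge1\\\alpha_1+\cdots+\alpha_s=m}}\binom m{\alpha_1,\ldots,\alpha_s}^2\prod_{i=1}^s\int|f|^{2\alpha_i}d\lambda .
\end{equation}
The $s$-th term comes from the monomials involving exactly $s$ variables. The last term equals $d^{-m}m!\|f\|_2^{2m}$. Taking $m=\lfloor p/2\rfloor$ we obtain $\|Z_j(f)\|_p\ge c_d\sqrt p\|f\|_2$. By \eqref{eq:yj} it follows that $\|F_{k-1}\|_p\le C_d\|F_k\|_p$, and hence
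\begin{equation}\label{eq:monotone}
\|F_k\|_p\le C_d\|I^{(d)}(g)\|_p,\qquad0\le k\le d.
\end{equation}

\subsection{Auxiliary estimates for polynomials}

In this subsection the points and their colours are fixed. We consider polynomials $P=\sum_\alpha a_\alpha(G)z^\alpha$, with real coefficients, in finitely many phases $z_i$ and in the Gaussian variables $G=(G_j(x))$. No conjugates $\bar z_i$ occur, and degree means total degree. We write $[P]_q=(\E_{z,G}|P|^q)^{1/q}$.

Let $P,Q$ have degree at most $\Delta$. Each coefficient of $P^2$, as a polynomial in $z$, is a sum of at most $4^\Delta$ products $a_\alpha a_\beta$. So $\E_z|P|^4\le4^\Delta(\sum_\alpha a_\alpha^2)^2$. By the triangle inequality in $L_2$ and Theorem \ref{thm:poly}, $[P]_4\le6^{\Delta/2}[P]_2$. Consequently
\begin{equation}\label{eq:product}
[PQ]_2\le6^\Delta[P]_2[Q]_2 .
\end{equation}
If $F$ has degree at most $d$, then taking $P=F^n$ gives $[F]_{4n}\le6^{d/2}[F]_{2n}$. By iteration,
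\begin{equation}\label{eq:hyper}
[F]_q\le C_d[F]_p\qquad\text{for }2\le p\le q\le4dp .
\end{equation}

For a set $S$ of indices let $\partial_S=\prod_{i\in S}\partial_i$, where $\partial_i=\partial/\partial z_i$. Let $P_S$ be obtained from $P$ by setting $z_i=0$ for $i\notin S$. This is a conditional expectation of $P$. Let $\Pi_SP$ be the sum of the terms $a_\alpha z^\alpha$ with $\{i\colon\alpha_i>0\}=S$. By orthogonality, and because $1\le\prod_{i\in S}\alpha_i\le2^\Delta$ for these terms, we have for every fixed $G$
\begin{equation}\label{eq:Pi}
\begin{gathered}
\sum_S\E_z|\Pi_SP|^2=\E_z|P|^2,\qquad\sum_{S\supseteq A}\E_z|\Pi_SP|^2\le\E_z|\partial_AP|^2,\\
\E_z|\Pi_SP|^2\le\E_z|\partial_SP_S|^2\le4^\Delta\,\E_z|\Pi_SP|^2 .
\end{gathered}
\end{equation}

Both inequalities in \eqref{eq:goal} rest on the following identities.

\begin{lemma}\label{le:identity}
For every polynomial $F$, every set $S$ with $|S|=s$, and every integer $m\ge s$,
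\begin{align}
\partial_SF^m&=\sum_{j=0}^s\sum_{l=0}^j(-1)^{j-l}\binom mj\binom jlF^{m-l}\,\partial_SF^l,\label{eq:id1}\\
s!\prod_{i\in S}\partial_iF&=\sum_{l=0}^s(-1)^{s-l}\binom slF^{s-l}\,\partial_SF^l.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Fix a point $w$ and put $a=F(w)$. By the Leibniz rule, $\partial_S(F-a)^j$ vanishes at $w$ if $j>s$, and equals $s!\prod_{i\in S}\partial_iF(w)$ there if $j=s$. Expanding $(F-a)^s$ gives \eqref{eq:id2} at $w$. For \eqref{eq:id1}, apply $\partial_S$ to $F^m=\sum_j\binom mja^{m-j}(F-a)^j$, discard the terms with $j>s$, and expand the others.
\end{proof}

\begin{lemma}\label{le:small}
Let $F$ have degree at most $d$, let $m$ be a positive integer and let $0\le s\le m/2$. Put $R=[F]_{2m}$ and $K=\max_{|S|\le s}[F_S]_{2m}$. Then
\[
\sum_{|S|\le s}[\Pi_SF^m]_2^2\le C_d^mK^mR^m .
\]
\end{lemma}

\begin{proof}
Let $|S|\le s$ and apply \eqref{eq:id1} to $F_S$. The absolute values of the coefficients add up to at most $3^m$. By \eqref{eq:Pi} and \eqref{eq:product},
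\[
[\Pi_SF^m]_2\le[\partial_SF_S^m]_2\le3^m\max_{l\le m/2}[F_S^{m-l}\partial_SF_S^l]_2\le C_d^m\max_{l\le m/2}K^{m-l}[\Pi_SF^l]_2 .
\]
Square this and sum over $S$. Since $\sum_S[\Pi_SF^l]_2^2=[F^l]_2^2\le R^{2l}$, the sum is at most $C_d^m\sum_{l\le m/2}K^{2m-2l}R^{2l}$. It remains to note that $K\le R$.
\end{proof}

Below, $P(\one)$ is the value of $P$ at $z=(1,\ldots,1)$. It is a polynomial in $G$.

\begin{lemma}\label{le:count}
Let $F$ have degree at most $d$ and let $n\ge1$ be an integer. Then $[F_S(\one)]_{2n}\le C_d[F]_{2n}$ whenever $|S|\le n$, and
\[
\sum_{|S|=n}\E_G\prod_{i\in S}\big(n\,\partial_iF_S(\one)\big)^2\le C_d^n[F]_{2n}^{2n}.
\]
\end{lemma}

\begin{proof}
Fix $G$ and put $\rho=(\E_z|F|^{2n})^{1/2n}$. A polynomial $P$ of degree at most $dn$ in at most $n$ phases has at most $2^{(d+1)n}$ terms, so $P(\one)^2\le2^{(d+1)n}\E_z|P|^2$. For $P=F_S^n$ this gives $|F_S(\one)|\le C_d\rho$. For $P=\partial_SF_S^l$ with $l\le n$ it gives, by \eqref{eq:Pi}, $(\partial_SF_S^l(\one))^2\le C_d^n\E_z|\Pi_SF^l|^2$. Thus for $|S|=n$, identity \eqref{eq:id2} yields
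\[
(n!)^2\prod_{i\in S}(\partial_iF_S(\one))^2\le C_d^n\sum_{l=0}^n\rho^{2n-2l}\,\E_z|\Pi_SF^l|^2 .
\]
The sum of the right-hand side over $S$ is at most $(n+1)C_d^n\rho^{2n}$. Use $n!\ge(n/e)^n$ and integrate in $G$.
\end{proof}

The last lemma bounds the products in Lemma \ref{le:count} from below by a standard change of measure.

\begin{lemma}\label{le:tilt}
Let $\JJ\in\PP_k$ and $\varphi(x)=\prod_{J\in\JJ}\varphi_J(x_J)$, where $\|\varphi_J\|_2\le1$. For all real functions $h_1,\ldots,h_n$ of $x_{k+1},\ldots,x_d$ and all $p>0$,
\[
\E\prod_{i=1}^n\Gamma(h_i)^2\ge e^{-dp/2}\prod_{i=1}^n\big(c_d\,p^{|\JJ|/2}\langle h_i,\varphi\rangle\big)^2,
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $L_2(\lambda^{\otimes(d-k)})$.
\end{lemma}

\begin{proof}
We may assume that $k<d$ and that no $\langle h_i,\varphi\rangle$ vanishes. For each $J\in\JJ$ let $j=\min J$ and put
\[
G'_j(x_j)=G_j(x_j)+\sqrt p\,\lambda(x_j)\psi_J(x_j),\qquad
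\psi_J(x_j)=\sum_{x_{J\setminus\{j\}}}\varphi_J(x_J)\prod_{l\in J\setminus\{j\}}G_l(x_l).
\]
Put $G'_l=G_l$ for all other $l$. Conditionally on the unchanged variables this is a deterministic shift. So the relative entropy of the law of $G'$ with respect to that of $G$ is $\frac p2\sum_J\E\|\psi_J\|_2^2\le dp/2$. Let $\Gamma'$ be defined like $\Gamma$, with $G'$ in place of $G$. Changing the measure and using Jensen's inequality, we get
\[
\log\E\prod_i\Gamma(h_i)^2\ge2\sum_i\E\log|\Gamma'(h_i)|-dp/2 .
\]
Different blocks are independent, and $\E\prod_{l\in J}G'_l(x_l)=\sqrt p\,\varphi_J(x_J)\prod_{l\in J}\lambda(x_l)$. Hence $\E\Gamma'(h_i)=p^{|\JJ|/2}\langle h_i,\varphi\rangle$. Finally, $\Gamma'(h_i)$ is a polynomial of degree at most $2d$ in $G$, so Theorem \ref{thm:poly} gives $\E\log|\Gamma'(h_i)|\ge\log|\E\Gamma'(h_i)|-C_d$.
\end{proof}

\subsection{Proof of the two-sided estimates}

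\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
We will show that for $1\le k\le d$ and $p\ge2$,
\begin{equation}\label{eq:recursion}
\|F_k\|_p\le C_d\sum_{\JJ\in\PP_k}p^{|\JJ|/2}\|M_{\JJ,p}\|_p+C_d\|F_{k-1}\|_p .
\end{equation}
Iterating this and applying Theorem \ref{thm:Gauss} to $F_0$ proves the bound.

Condition on the points and their colours, and write $F=F_k$. We first claim that for all positive integers $m$ and $s$,
\begin{equation}\label{eq:KM}
\max_{|S|\le s}[F_S]_{2m}\le C_d\sum_{\JJ\in\PP_k}m^{|\JJ|/2}M_{\JJ,s}.
\end{equation}
Fix $S$ and $z$. The vector $(z_i)_{i\in S\cap E_j}$ is a combination, with coefficients of modulus one, of four vectors with entries in $[0,1]$. Each of these is an average of indicators of sets $S_j\subseteq S\cap E_j$. By multilinearity, the $L_{2m}$ norm of $F_S$ with respect to $G$ is at most $4^k$ times the maximum of $\|\Gamma(h)\|_{2m}$ over the functions
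\[
h=\sum_{i_1\in S_1,\ldots,i_k\in S_k}g(X_{i_1},\ldots,X_{i_k},\cdot)=\frac1{k!}\sum_{A\subseteq[k]}(-1)^{k-|A|}\,\Sigma_k\big(X_{\bigcup_{j\in A}S_j}\big).
\]
The second equality is inclusion--exclusion. Now \eqref{eq:KM} follows from Theorem \ref{thm:Gauss}.

Take $n=\lceil p/2\rceil$ and $m=2dn$. Let $R=[F]_{2m}$ and $K=\max_{|S|\le dn}[F_S]_{2m}$. We have
\begin{equation}\label{eq:split}
R^{2m}=\sum_S[\Pi_SF^m]_2^2\le\sum_{|S|\le dn}[\Pi_SF^m]_2^2+\sum_{j=1}^k\ \sum_{|S\cap E_j|\ge n}[\Pi_SF^m]_2^2,
\end{equation}
because only sets $S\subseteq E_1\cup\cdots\cup E_k$ contribute. The first sum on the right is bounded by Lemma \ref{le:small}. Since $F$ is linear in $(z_i)_{i\in E_j}$, for $A\subseteq E_j$ with $|A|=n$ we have
\[
\partial_AF^m=(m)_nF^{m-n}\prod_{i\in A}y_j(X_i).
\]
By \eqref{eq:Pi} and \eqref{eq:product} we obtain
\[
R^{2m}\le C_d^m\Big(K^mR^m+\sum_{j=1}^kW_j^{2n}R^{2m-2n}\Big),\qquad
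W_j^{2n}=m^{2n}\sum_{A\subseteq E_j,\,|A|=n}\E_{z,G}\prod_{i\in A}|y_j(X_i)|^2 .
\]
As $m/n=2d$, this implies $R\le C_d(K+\sum_jW_j)$.

Let $\E_j$ denote integration over the points of colour $j$. They are independent of $y_j$, so the Mecke formula gives
\[
\E_jW_j^{2n}=\frac{m^{2n}}{d^nn!}\,\E_{z,G}\|y_j\|_{L_2(\lambda)}^{2n}\le C_d^n[G_j(y_j)]_{2n}^{2n}.
\]
Since $p\le2n\le 2p$, Jensen's inequality and \eqref{eq:hyper} give $\E_jW_j^p\le C_d^p[G_j(y_j)]_p^p$. Hence $\|W_j\|_p\le C_d\|F_{k-1}\|_p$. Finally $\|F_k\|_p\le\|R\|_p$, and $K$ is bounded by \eqref{eq:KM} and Lemma \ref{le:pruning}. This proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
The terms of $\DD_p(g)$ with $k=0$ are bounded by Theorem \ref{thm:Gauss} and \eqref{eq:monotone}. Fix $k\ge1$ and $\JJ\in\PP_k$, and let
\[
F=\sum^{\neq}_{i_1,\ldots,i_k}z_{i_1}\cdots z_{i_k}\,\Gamma\big(g(X_{i_1},\ldots,X_{i_k},\cdot)\big).
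\]
By Lemma \ref{le:marks}, applied conditionally on $G$, and by \eqref{eq:monotone}, we have $\|F\|_p\le C_d\|I^{(d)}(g)\|_p$. Condition on $\eta$, and put $R=[F]_p$ and $w(S)=p^{|\JJ|/2}V_\JJ(X_S)$. It suffices to show that for each $n$ with $k\le n\le k\vee(p/2)$,
\begin{equation}\label{eq:cores}
\sum_{|S|=n,\ X_S\text{ a core}}w(S)^p\le C_d^pR^p .
\end{equation}
Indeed, summing over the at most $p$ values of $n$ and taking expectations then gives $p^{|\JJ|/2}D_{\JJ,p}\le C_d\|F\|_p$.

If $n>p/2$, then $n=k$ and $p^{|\JJ|/2}\le C_d$. In this case \eqref{eq:cores} follows from
\[
\sum_{|S|=k}V_\JJ(X_S)^2\le\sum_{|S|=k}\|\Sigma_k(X_S)\|_2^2=[F]_2^2\le R^2 .
\]

Let now $|S|=n\le p/2$. We have $F_S(\one)=\Gamma(\Sigma_k(X_S))$. Theorem \ref{thm:Gauss} and the first part of Lemma \ref{le:count}, used with $\lfloor p/2\rfloor$ in place of $n$, show that
\begin{equation}\label{eq:wR}
w(S)\le C_dR .
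\end{equation}
Since $F$ is affine in each $z_i$, we have $\partial_iF_S(\one)=\Gamma(h_i)$, where $h_i=\Sigma_k(X_S)-\Sigma_k(X_{S\setminus\{i\}})$. Choose $\varphi$ as in Lemma \ref{le:tilt} with $|\langle\Sigma_k(X_S),\varphi\rangle|=V_\JJ(X_S)$. If $X_S$ is a core, then for every $i\in S$,
\[
|\langle h_i,\varphi\rangle|\ge V_\JJ(X_S)-V_\JJ(X_{S\setminus\{i\}})\ge V_\JJ(X_S)/p .
\]
By Lemma \ref{le:tilt} and the inequality $(n/p)^{2n}\ge e^{-p}$,
\[
\E_G\prod_{i\in S}\big(n\,\partial_iF_S(\one)\big)^2\ge e^{-dp/2}\Big(\frac{c_d\,n\,w(S)}p\Big)^{2n}\ge c_d^p\,w(S)^{2n}.
\]
The second part of Lemma \ref{le:count} now shows that the sum of $w(S)^{2n}$ over the cores of size $n$ is at most $C_d^pR^{2n}$. Bounding the remaining factor $w(S)^{p-2n}$ by \eqref{eq:wR}, we get \eqref{eq:cores}. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:U}]
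Let $Y_1,\ldots,Y_d$ be the summands in \eqref{eq:chaos}. Inequality \eqref{eq:thinning} holds on a general space $\XX$, and with $\phi\equiv s$ it gives $\|\sum_ns^nY_n\|_p\le\|\sum_nY_n\|_p$ for $s\in[0,1]$. The coefficients of a polynomial of degree at most $d$ are fixed linear combinations of its values at $0,1/d,\ldots,1$. Hence $\|\sum_nY_n\|_p\asymp_d\sum_n\|Y_n\|_p$, and Theorem \ref{thm:main} applies to each term.
\end{proof}

\subsection{Proof of the exponential inequality}

\begin{proof}[Proof of Theorem \ref{thm:Bennett}]
The numbers $B_\JJ$ will be used only as upper bounds. So when passing to a finite space by Lemma \ref{le:finite}, we keep the values given by the original kernel. We write $b_k(p)$ when the dependence on $p$ matters.

\emph{Step 1.} We show that for every integer $m\ge1$, $1\le k\le d$ and $1\le\ell\le2m$,
\begin{equation}\label{eq:rec2}
\|F_k\|_{2m}\le C_d\big(b_k(2m)\,\ell^{-k}+e^{\ell/2}\|F_{k-1}\|_{2m}\big).
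\end{equation}
Let $A\ge1$ be a constant depending only on $d$, to be chosen below. For $\ell\le8dA$ the claim follows from \eqref{eq:recursion} and \eqref{eq:trivial}. Otherwise put $L=e^{\ell/2}$ and $n=\lceil2Am/\ell\rceil$. Then $n\le4Am/\ell$, $dn\le m/2$ and $L^{-n}\le e^{-Am}$.

Take expectations in \eqref{eq:split}, with these $m$ and $n$. By Lemma \ref{le:small}, \eqref{eq:KM} and \eqref{eq:trivial}, the sum over $|S|\le dn$ contributes at most
\[
\big(C_{d,A}\,b_k(2m)\,\ell^{-k}\,\|F_k\|_{2m}\big)^m .
\]
The sum over $|S\cap E_j|\ge n$ contributes the expectation of the terms with $s\ge n$ in \eqref{eq:even}, taken at $f=y_j$. Let $Z^L$ be defined like $Z_j$ for the intensity $L\lambda$, independently of everything else. Multiplying the intensity by $L$ multiplies the $s$-th term of \eqref{eq:even} by $L^s$. So this contribution is at most $e^{-Am}\E|Z^L(y_j)|^{2m}$.

We claim that for every $f$,
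\begin{equation}\label{eq:boost}
\|Z^L(f)\|_{2m}\le C_d\big(\|Z_j(f)\|_{2m}+L\sqrt m\,\|f\|_{L_2(\lambda)}\big).
\end{equation}
By rotation invariance we may take $f\ge0$. Let $|f|_q$ be the norm in $L_q(\lambda/2m)$. By Lemma \ref{le:marks} and \eqref{eq:single}, the left-hand side is of order $\sup_{2\le q\le2m}\frac mqL^{1/q}|f|_q$, and $\|Z_j(f)\|_{2m}$ is of the order of the same expression with $L=1$. If $q\ge m$, then $L^{1/q}\le e$. If $2\le q<m$, then H\"older's inequality with $\tau=1/(q-1)$ gives
\[
\frac mqL^{1/q}|f|_q\le\big(Lm|f|_2\big)^\tau\Big(\frac mq|f|_{2q}\Big)^{1-\tau}\le Lm|f|_2+\frac mq|f|_{2q}.
\]
This proves \eqref{eq:boost}. Collecting the estimates and using \eqref{eq:yj}, we get
\[
\|F_k\|_{2m}\le C_{d,A}\big(b_k(2m)\,\ell^{-k}\|F_k\|_{2m}\big)^{1/2}+C_de^{-A/2}\big(\|F_k\|_{2m}+L\|F_{k-1}\|_{2m}\big),
\]
where the second constant does not depend on $A$. Choosing $A$ with $C_de^{-A/2}\le1/2$ gives \eqref{eq:rec2}.

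\emph{Step 2.} Put $a_k=b_0+\sum_{j=1}^kb_j\ell_j^{-j}$ and $s_k=b_0+\cdots+b_{k-1}$. We prove by induction on $k$ that $\|F_k\|_p\le C_da_k$ for all $p\ge2$. The case $k=0$ is Theorem \ref{thm:Gauss}, and the case $k=d$ is our assertion.

Use \eqref{eq:rec2} with $m=\lceil p\rceil$ and $\ell=\min(\ell_k,p)$. Replacing $p$ by $2m$ changes each $b_j$, $\ell_j$ and $a_j$ by at most a factor $C_d$. Moreover $e^{\ell/2}\le C_d\ell^{-k}e^\ell\le C_d\ell^{-k}(e+b_k/s_k)$ and $a_{k-1}\le s_k$. So the induction hypothesis gives
\[
\|F_k\|_{2p}\le C_d\big(b_k\ell^{-k}+e^{\ell/2}a_{k-1}\big)\le C_d\big(b_k\ell^{-k}+a_{k-1}\big).
\]
If $\ell_k\le p$ we are done. If $\ell_k>p$, then $s_k\le2e^{-\ell_k}b_k$. Hence $\|F_k\|_{2p}\le C_db_kp^{-k}$ and $\|F_k\|_2\le\|g\|_2\le2e^{-\ell_k}b_k$. H\"older's inequality with $\tau=1/(p-1)$ now gives
\[
\|F_k\|_p\le\|F_k\|_2^\tau\|F_k\|_{2p}^{1-\tau}\le C_d\,e^{-\ell_k/p}\,b_kp^{-k}\le C_d\,b_k\ell_k^{-k}.
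\]
This completes the induction. The tail bound is Markov's inequality.
\end{proof}

\subsection{Proof of the formula for double integrals}

For real $q\ge1$ let $N_q=\{1,\ldots,\lfloor q\rfloor\}\cup\{q\}$ and $N_q^*=N_q\cap[2,\infty)$. We will use the elementary inequalities
\begin{align}
|1+t|^q&\le1+qt+\sum_{r\in N_q^*}(Cq|t|/r)^r&&(q\ge2,\ t\in\R),\label{eq:el1}\\
(1+t)^q&\le1+\sum_{r\in N_q}(Cqt/r)^r&&(q\ge1,\ t\ge0).\label{eq:el2}
\end{align}
In each case a single term of the sum suffices. If $q|t|\le2$, take the first term and use Taylor's formula. If $2<q|t|\le q$, take $r=\lfloor q|t|\rfloor$ and use $|1+t|^q\le e^{q|t|}$. If $|t|>1$, take $r=q$.

\begin{proof}[Proof of Theorem \ref{thm:double}]
Write $|f|_q$ for the norm in $L_q(\mu)$, where $\mu=\lambda/p$, and put $g_y=g(\cdot,y)$. Let $\xi_j(f)=\sum_{i\in E_j}\varepsilon_if(X_i)$ and $Y=\sum_{i\in E_2}\varepsilon_ig_{X_i}$. By Lemma \ref{le:marks} and \eqref{eq:single}, $\|I^{(2)}(g)\|_p\asymp\|\xi_1(Y)\|_p$ and
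\begin{equation}\label{eq:xi}
\|\xi_j(f)\|_s\asymp\sup_{2\le q\le s}\frac sq\Big(\frac ps\Big)^{1/q}|f|_q,\qquad s\ge2 .
\end{equation}

\emph{Upper bound.} Let $\Lambda$ be the right-hand side of \eqref{eq:double}. We may assume $\Lambda>0$. Apply \eqref{eq:xi} with $s=p$, conditionally on $Y$. By H\"older's inequality the supremum may be restricted, up to a constant, to the set $N_p^*$, which has at most $p$ elements. Since $p^{1/p}\le2$, it suffices to prove for each fixed $q\in[2,p]$ that
\[
\kappa\,\big\||Y|_q\big\|_p\le C\Lambda,\qquad\kappa=p/q .
\]
Scale $g$ so that $\Lambda=\delta\kappa$, where $\delta$ is a small universal constant. For $u\colon\XX\to\R$ let $\Phi(u)=(1+|u|_q^q)^\kappa$. We claim that for every $u$, with $\varepsilon$ a random sign,
\begin{equation}\label{eq:generator}
\int\E_\varepsilon\big(\Phi(u+\varepsilon g_y)-\Phi(u)\big)\,d\mu(y)\le\Phi(u).
\end{equation}
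This is enough. Indeed, $Y$ is the value at time $1$ of a compound Poisson process $(Y_t)$ with jumps $\varepsilon g_y$ occurring at rate $\frac p2\mu(dy)$. So \eqref{eq:generator} gives $\frac d{dt}\E\Phi(Y_t)\le\frac p2\E\Phi(Y_t)$, whence $\E|Y|_q^p\le\E\Phi(Y)\le e^{p/2}$.

To prove \eqref{eq:generator}, put $\sigma=1+|u|_q^q$ and, for $r\in N_q^*$,
\[
\beta(y)=\frac1\sigma\int|u|^{q-2}u\,g_y\,d\mu,\qquad h_r(y)=\frac1\sigma\int|u|^{q-r}|g_y|^r\,d\mu ,
\]
with the convention $0^0=1$. The functions $|u|^{q-1}/\sigma$ and $|u|^{q-r}/\sigma$ lie in the unit balls of $L_{q'}(\mu)$ and $L_{(q/r)'}(\mu)$ respectively. By the definition of $\Lambda$,
\[
|\beta|_b\le\|g\|_{q,b}\le\frac{\delta b}p\quad(2\le b\le p),\qquad
|h_r|_b\le\big\||g|^r\big\|_{q/r,b}\le\frac b\kappa\Big(\frac{\delta r}q\Big)^r\quad(1\le b\le\kappa).
\]
Let $\rho=\sum_{r\in N_q^*}(Cq/r)^rh_r$, with $C$ from \eqref{eq:el1}. For small $\delta$ we get $|\rho|_b\le\delta b/\kappa$ for $1\le b\le\kappa$. By \eqref{eq:el1} and convexity,
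\[
\frac{1+|u+\varepsilon g_y|_q^q}\sigma\le1+\varepsilon q\beta(y)+\rho(y)\le\tfrac12|1+2\varepsilon\beta(y)|^q+\tfrac12\big(1+2\rho(y)\big).
\]
Raise this to the power $\kappa$ and use convexity again. Then \eqref{eq:el1} and \eqref{eq:el2} give
\[
\E_\varepsilon\frac{\Phi(u+\varepsilon g_y)}{\Phi(u)}-1\le\sum_{b\in N_p^*}\Big(\frac{Cp|\beta(y)|}b\Big)^b+\sum_{b\in N_\kappa}\Big(\frac{C\kappa\rho(y)}b\Big)^b .
\]
The integral of the term with index $b$ in either sum is at most $(C\delta)^b$. This proves \eqref{eq:generator} for small $\delta$.

\emph{Lower bound.} Let $2\le a,b\le p$ and $|\varphi|_{a'}\le1$. Using \eqref{eq:xi} twice,
\[
\|\xi_1(Y)\|_p\ge c\,\frac pa\Big\|\int Y\varphi\,d\mu\Big\|_p\ge c\,\frac{p^2}{ab}\Big|\int g(x,\cdot)\varphi(x)\,d\mu(x)\Big|_b .
\]
This bounds the first supremum in \eqref{eq:double}.

For the second, fix admissible $r,a,b$ and $\varphi\ge0$ with $|\varphi|_{a'}\le1$. By splitting $\varphi$ in two, we may assume that either $\varphi\le1$, or all nonzero values of $\varphi$ exceed $1$. We will find a random linear functional $\zeta$ on $\R^\XX$, independent of $\xi_2$, such that for all $f$,
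\begin{equation}\label{eq:zeta}
\|\zeta(f)\|_p\le C\|\xi_1(f)\|_p,\qquad\|\zeta(f)\|_{rb}\ge c\,b\Big(\frac p{ab}\int|f|^r\varphi\,d\mu\Big)^{1/r}.
\end{equation}
Note that $\zeta(Y)$ is the value of $\xi_2$ on the function $y\mapsto\zeta(g_y)$, and that $2\le rb\le p$. So \eqref{eq:zeta} and \eqref{eq:xi} give
\[
\|\xi_1(Y)\|_p\ge c\|\zeta(Y)\|_p\ge\frac{cp}{rb}\Big(\int\E|\zeta(g_y)|^{rb}d\mu(y)\Big)^{\frac1{rb}}
\ge\frac{cp}r\Big(\frac p{ab}\Big|\int|g(x,\cdot)|^r\varphi(x)\,d\mu(x)\Big|_b\Big)^{\frac1r},
\]
which is the required bound.

If $\varphi\le1$, take $\zeta=\xi_1$ and use \eqref{eq:xi} with $s=rb$ and $q=r$. In the other case $a>1$. Put $w=\varphi^{a'}$, so that $\int w\,d\mu\le1$. Let $\vartheta$ be the random functional which equals $f\mapsto f(x)w(x)^{-1/(ra)}$ with probability $w(x)\mu(x)$, for each $x$ with $w(x)>0$, and equals zero with the remaining probability. Since $w>1$ on its support,
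\[
\|\vartheta(f)\|_q\le|f|_q\quad\text{for }q\ge ra,\qquad\E|\vartheta(f)|^r=\int|f|^r\varphi\,d\mu .
\]
Let $n=\lceil p/(ra)\rceil$, so that $b\le n\le2p/(ra)\le p$. Let $\zeta$ be the sum of $n$ independent copies of $\varepsilon\vartheta$, and apply Theorem \ref{thm:iid}. For $s=p$, the terms with $q\ge ra$ are at most $\frac pq|f|_q$, and those with $p/n\le q<ra$ are at most $n|f|_{ra}\le\frac{2p}{ra}|f|_{ra}$. By \eqref{eq:xi} this gives the first inequality in \eqref{eq:zeta}. For $s=rb$ the value $q=r$ is allowed, because $n\ge b$. The corresponding term is $b\,(n/(rb))^{1/r}\|\vartheta(f)\|_r$, which gives the second inequality.
\end{proof}

\section{Proofs of results from Section \ref{sec:appl}}\label{sec:proofs-appl}

\begin{proof}[Proof of Proposition \ref{prop:subgraph}]
In this proof all constants may depend on $d$ and $N$. We have $S_t=U_t(g)$ for a symmetric kernel $0\le g\le1$, which vanishes on tuples of diameter greater than $dr$ and is at least $1/d!$ on tuples of diameter at most $r$. The kernel $f_n=t^{d-n}g_n$ is therefore at most $C\theta^{d-n}$ and vanishes on tuples of diameter greater than $dr$. Also $f_1\ge c\theta^{d-1}$. Hence $t^n\|f_n\|_2^2\le Cv$ and $t\|f_1\|_2^2\ge cv$, so $\Var S_t\asymp v$.

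Apply Corollary \ref{cor:U}. The terms with $k=0$ and $|\JJ|=1$ add up to a quantity of order $\sqrt{pv}$. For every other term we have $n+k\ge2$ and
\[
t^{(n-k)/2}\esssup_{x\in\XX^k}\|f_n(x,\cdot)\|_\JJ\le C\theta^{d-(n+k)/2}.
\]
This is \cite[Proposition 3.2]{AK}. (For $k\ge1$ bound $\|\cdot\|_\JJ$ by the $L_2$ norm. For $k=0$ merge the blocks into two and use the Schur test.) By \eqref{eq:trivial}, such a term is at most $C\theta^d(p/\theta)^{(n+k)/2}$.

Let $P=p/\log(e+p/\theta)$. If $p\le\theta$, all these terms, and also $P^d$, are at most $Cp\theta^{d-1}\le C\sqrt{pv}$, which gives \eqref{eq:sub-mom}. Let $p>\theta$. The terms with $n+k<2d$ are at most $Cp^d\sqrt{\theta/p}\le CP^d$. It remains to treat the term $n=k=d$, that is, $Q=M_{\emptyset,p}$ for the kernel $g$. We show that
\[
cP^d\le\|Q\|_p\le C(P^d+\sqrt v).
\]

Divide $\XX$ into $K\asymp r^{-N}$ congruent cubes of diameter at most $r$. The numbers $\nu_1,\ldots,\nu_K$ of points in them are independent Poisson variables with mean between $c\theta$ and $\theta$. For $s=d\vee\lfloor P\rfloor$ we have $\p(\nu_1=s)\ge e^{-\theta}(c\theta/s)^s\ge e^{-Cp}$. On this event $Q\ge\binom sd\ge cP^d$, which proves the lower bound.

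If $K\ge p^{2d}$, then $Q\le Cp^d\le C\sqrt v$, since $v\ge t\ge cK$. Suppose that $K<p^{2d}$. A configuration with $s_i$ points in the $i$-th cube contains at most $C\sum_is_i^d$ $d$-tuples of diameter at most $dr$. With $h=e^3\sqrt{p\theta}$ and $W=\sum_i\nu_i\one_{\{\nu_i>h\}}$ we thus have
\[
Q\le Cph^{d-1}+CW^d\le CP^d+CW^d .
\]
For $a=1+\frac12\log(p/\theta)$,
\[
\E e^{a\nu_i}\one_{\{\nu_i>h\}}\le e^{-h}\,\E e^{(a+1)\nu_i}\le\exp\big(-h+e^2\sqrt{p\theta}\big)\le e^{-\sqrt p}.
\]
So $\E e^{aW}\le\exp(Ke^{-\sqrt p})\le C$, and $\|W\|_{dp}\le Cp/a\le CP$. This proves \eqref{eq:sub-mom}.

Let $\phi(p)$ denote the right-hand side of \eqref{eq:sub-mom}, for all $p>0$. Then $\phi(\Psi(u))\asymp u$, and $c\sqrt \gamma\,\phi(p)\le\phi(\gamma p)\le \gamma^d\phi(p)$ for $\gamma\ge1$. The upper bound in \eqref{eq:sub-tail} is Markov's inequality with $p=c\Psi(u)$; if this $p$ is less than $2$, the bound is trivial after adjusting the constant. For the lower bound take $p=2\vee C\Psi(u)$ and $Z=|S_t-\E S_t|$. By the Paley--Zygmund inequality,
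\[
\p(Z\ge u)\ge\p\big(Z\ge\tfrac12\|Z\|_p\big)\ge\tfrac12\big(\|Z\|_p/\|Z\|_{2p}\big)^{2p}\ge e^{-Cp}.\qedhere
\]
\end{proof}

\appendix

\section{Gaussian chaoses and sums of independent random variables}

We state here the results quoted in the proofs. The first is written in the notation of Section \ref{sec:proofs}.

\begin{theorem}[{Lata{\l}a \cite[Theorem 1]{L06}}]\label{thm:Gauss}
If $\XX$ is finite, $h$ is a real function of $x_{k+1},\ldots,x_d$ and $p\ge2$, then $\|\Gamma(h)\|_p\asymp_d\sum_{\JJ\in\PP_k}p^{|\JJ|/2}\|h\|_\JJ$.
\end{theorem}

\begin{theorem}[{Lata{\l}a \cite[Corollary 2]{L97}}]\label{thm:iid}
If $\xi_1,\ldots,\xi_n$ are i.i.d.\ symmetric real random variables and $s\ge2$, then
\[
\|\xi_1+\cdots+\xi_n\|_s\asymp\sup\Big\{\frac sq\Big(\frac ns\Big)^{1/q}\|\xi_1\|_q\colon\ 2\vee\frac sn\le q\le s\Big\}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.10]{J}, \cite[Theorem 8]{CW}}]\label{thm:poly}
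Let $P$ be a nonzero real polynomial of degree at most $\Delta$ in independent standard Gaussian variables. Then $\|P\|_4\le3^{\Delta/2}\|P\|_2$, and $\p(|P|\le\varepsilon\|P\|_2)\le C\Delta\varepsilon^{1/\Delta}$ for all $\varepsilon>0$. In particular, $\E\log|P|\ge\log\|P\|_2-C_\Delta$.
\end{theorem}

\section{Reduction to finite spaces}

\begin{lemma}\label{le:finite}
Let $g\in L_2^s(\XX^d)$, $T=1$ and $p\ge2$. There are symmetric kernels $g^N$, each defined on a finite set with positive finite weights, such that
\begin{itemize}
\item[(i)] $\|I^{(d)}(g^N)\|_p\to\|I^{(d)}(g)\|_p$;
\item[(ii)] $\MM_p(g^N)\le\MM_p(g)$, and $B_\JJ(g^N)\le B_\JJ(g)$ for all $\JJ$;
\item[(iii)] $\DD_p(g)\le\liminf_N\DD_p(g^N)$;
\item[(iv)] for $d=2$, the right-hand side of \eqref{eq:double} for $g^N$ converges to that for $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Partition $\XX$ into sets $K_1,K_2,\ldots$ of finite measure, and let $A_1,A_2,\ldots$ generate $\mathcal X$. Let $\mathcal A_N$ consist of the cells of positive measure in the partition of $K_1\cup\cdots\cup K_N$ generated by $K_i,A_i$, $i\le N$. Let $P_N$ be the operator which averages a function over each cell of $\mathcal A_N$ and sets it to zero elsewhere. It is a self-adjoint projection and a contraction on every $L_q$, and $P_N\to\mathrm{Id}$ strongly in $L_2$.

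Put $g^N=P_N^{\otimes d}g$. Then $g^N\to g$ in $L_2$. After passing to a subsequence, $g^N(x,\cdot)\to g(x,\cdot)$ in $L_2(\XX^{d-k})$ for every $k$ and almost every $x\in\XX^k$. Moving $P_N$ onto the test functions shows that tensor powers of $P_N$ do not increase the norms $\|\cdot\|_\JJ$ and $\|\cdot\|_{a,b}$. It also shows that, for functions constant on products of cells, test functions of the same kind suffice. So all the quantities in the lemma are unchanged if $g^N$ is regarded as a kernel on the finite set $\mathcal A_N$ with weights $\lambda(A)$.

Let $\mathcal F_N=\sigma(\eta(A)\colon A\in\mathcal A_N)$. Label the points of each cell in random order. Given $\mathcal F_N$, they are independent, and each has the normalized restriction of $\lambda$ to its cell as its law. Together with property (a) and \eqref{eq:def}, this gives $I^{(d)}(g^N)=\E(I^{(d)}(g)\,|\,\mathcal F_N)$. These variables converge to $I^{(d)}(g)$ in $L_2$, so (i) follows from Jensen's inequality and Fatou's lemma.

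Similarly, for any set $S$ of labels, the function $\Sigma_k(X_S)$ computed for $g^N$ equals $P_N^{\otimes(d-k)}\E(\Sigma_k(X_S)\,|\,\mathcal F_N)$, with $\Sigma_k$ computed for $g$. Points outside the cells do not contribute for $g^N$. Hence $M_{\JJ,p}(g^N)\le\E(M_{\JJ,p}(g)\,|\,\mathcal F_N)$, which gives the first part of (ii). The second part holds because $g^N(x,\cdot)$ is zero or the image under $P_N^{\otimes(d-k)}$ of an average of functions $g(x',\cdot)$.

The functions $V_\JJ$ for $g^N$ converge almost everywhere on each $\XX^n$ to those for $g$. Cores are defined by strict inequalities, so almost every core for $g$ is a core for $g^N$ when $N$ is large. Fatou's lemma gives (iii).

Finally $|g^N|^r\le P_N^{\otimes2}|g|^r$, so none of the norms in \eqref{eq:double} is larger for $g^N$ than for $g$. For fixed exponents and test functions, the opposite inequality holds in the limit, by $L_2$ convergence for the first supremum and by Fatou's lemma for the second. This proves (iv).
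\end{proof}

\end{document}
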